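\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathit{Rm}}
\newcommand{\Rc}{\mathit{Rc}}
\newcommand{\Rco}{\mathring{\mathit{Rc}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[$L^2$-curvature bounds and the Ricci flow]{Convergence of $4$-manifolds with $L^2$-curvature bounds via the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of N.~Zergaenge on sequences of closed Riemannian $4$-manifolds with bounded diameter and a lower bound on the volume of small balls.

By Theorem \ref{th:flat}, such a sequence subconverges to a flat manifold if the curvature tensor tends to zero in $L^2$. By Theorem \ref{th:einstein}, it subconverges to an Einstein manifold if the curvature tensor is bounded in $L^2$, the traceless Ricci tensor tends to zero in $L^2$, and the volume bound is almost euclidean.

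The original proof rests on J.~Streets' theory of a fourth order flow. Ours uses the ordinary Ricci flow. The main point, contained in Theorem \ref{th:est}, is that the $L^2$-norm of the curvature at most doubles as long as $|\Rm|\leq\alpha/t$ with $\alpha$ small. This takes a few lines and needs no Sobolev inequality or entropy bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Compactness theorems for Riemannian manifolds are often proved by smoothing. One deforms each member of a sequence to a metric of bounded geometry, takes a limit of the deformed metrics, and checks that the deformation has changed distances only slightly. In dimension $n$, an $L^p$-bound on the curvature with $p>\frac n2$ improves under blow-up, whereas the $L^{n/2}$-norm is scale invariant. We are concerned with the scale invariant case in dimension $4$.

In \cite{Yang}, Deane Yang used a localized Ricci flow to smooth metrics whose curvature is locally small in $L^{n/2}$. He also assumed a bound on the Ricci tensor in $L^p$ with $p>\frac n2$, which controls the Sobolev constant. More recently, Ricci flow smoothing under small $L^{n/2}$-curvature has been developed by Chan, Chen and Lee \cite{CCL}, Chan, Huang and Lee \cite{CHL}, Martens \cite{Martens}, and Lee and Lee \cite{LL}. These works start from a Sobolev inequality or an entropy bound for the initial metric, together with a lower Ricci bound or an upper volume bound. None of these is assumed in the theorems below.

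In \cite{Streets}, Jeffrey Streets smoothed $4$-manifolds assuming only small $L^2$-curvature and a lower volume bound. He used the $L^2$-flow, the negative gradient flow of
\[
\mathcal F(g):=\int_M|\Rm_g|^2\,dV_g .
\]
This flow is of fourth order, but it decreases $\mathcal F$ by construction. In \cite{Z}, Norman Zergaenge combined Streets' existence and smoothing theory with two-sided distance estimates, obtained from foliated tubes around families of quasi-geodesics, and deduced the following two theorems.

\begin{theorem}\label{th:flat}
Let $D>0$ and $\delta\in(0,1)$. Let $(M_i,g_i)_{i\in\mathbb N}$ be closed Riemannian $4$-manifolds with
\begin{alignat}{2}
\label{eq:diam}\diam_{g_i}(M_i)&\leq D&&\forall i\in\mathbb N,\\
\label{eq:vol}\Vol_{g_i}(B_{g_i}(x,r))&\geq\delta\omega_4r^4\qquad&&\forall i\in\mathbb N,\ x\in M_i,\ r\in[0,1],
\end{alignat}
and $\|\Rm_{g_i}\|_{L^2}\to0$. Then a subsequence converges in the Gromov--Hausdorff sense to a smooth closed flat $4$-manifold.
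\end{theorem}

\begin{theorem}\label{th:einstein}
There is a universal constant $\delta\in(0,1)$ with the following property. Let $D,\Lambda>0$, and let $(M_i,g_i)_{i\in\mathbb N}$ be closed Riemannian $4$-manifolds satisfying \eqref{eq:diam}, \eqref{eq:vol} and
\[
\|\Rm_{g_i}\|_{L^2}\leq\Lambda\quad\forall i\in\mathbb N,\qquad \|\Rco_{g_i}\|_{L^2}\to0 .
\]
Then a subsequence converges in the Gromov--Hausdorff sense to a smooth closed Einstein $4$-manifold.
\end{theorem}

These are \cite[Theorems 1.1 and 1.2]{Z}, where orientability and a lower diameter bound are assumed as well. We use neither.

We prove both theorems at once with the Ricci flow $\partial_tg=-2\Rc$. The following estimates take the place of the monotonicity of $\mathcal F$ and of the tube construction.

\begin{theorem}\label{th:est}
For each $\Lambda>0$ there is $\alpha=\alpha(\Lambda)\in(0,\frac14]$ with the following property. Let $(M^4,g(t))_{t\in[0,T]}$ be a Ricci flow on a closed manifold with $\|\Rm(0)\|_{L^2}\leq\Lambda$, and suppose that
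\begin{equation}\label{eq:good}
|\Rm|(x,t)\leq\frac\alpha t,\qquad \Vol_t\big(B_t(x,\sqrt t)\big)\geq t^2\qquad\forall x\in M,\ t\in(0,T].
\end{equation}
Then for all $t\in[0,T]$, all $x,y\in M$ and all open $U\subseteq M$,
\begin{align}
\label{eq:Rm}\|\Rm(t)\|_{L^2}&\leq2\|\Rm(0)\|_{L^2},\\
\label{eq:Rco}\|\Rco(t)\|_{L^2}&\leq2\|\Rco(0)\|_{L^2},\\
\label{eq:dist}\big|d_t(x,y)^{\frac12}-d_0(x,y)^{\frac12}\big|&\leq C\Lambda t^{\frac14},\\
\label{eq:volchange}\big|\Vol_t(U)^{\frac12}-\Vol_0(U)^{\frac12}\big|&\leq C\Lambda t,
\end{align}
where $C$ is a universal constant.
\end{theorem}

The new ingredient is the proof of \eqref{eq:Rm} and \eqref{eq:Rco}. Inserting $|\Rm|\leq\alpha/t$ into the usual energy estimate gives $\frac{d}{dt}\mathcal F\leq C\alpha t^{-1}\mathcal F$, which cannot be integrated from $t=0$. This is the step at which a Sobolev inequality is normally brought in. Instead, we fix the final time $\tau$ and integrate a convex function of $\Rm$ which is quadratic below the level $\alpha/\tau$ and linear above it. The coefficient $\alpha/t$ then becomes the constant $\alpha/\tau$, whose integral over $[0,\tau]$ is $\alpha$.

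The rest of the strategy comes from \cite{Streets} and \cite{Z}: blowing up at the first time a smoothing estimate fails, applying Anderson's gap lemma to the limit, and controlling lengths by averages over a neighborhood of a geodesic. For us the last step is a single application of Fubini's theorem. We use no result of \cite{Streets} or \cite{Z} in proving Theorems \ref{th:flat}--\ref{th:est}. The four classical results that we quote are stated in Appendix \ref{app:aux}.

Theorem \ref{th:est} is proved in Section \ref{sec:est}, and Theorems \ref{th:flat} and \ref{th:einstein} in Section \ref{sec:main}. In Section \ref{sec:L2}, which is not needed for these proofs, we recover the remaining main result of \cite{Z}, the distance estimate for the $L^2$-flow.

\section{Curvature and distance control under the Ricci flow in 4 dimensions}\label{sec:est}

In this section we prove Theorem \ref{th:est}. Throughout, $(M^4,g(t))_{t\in[0,T]}$ is a Ricci flow on a closed manifold, and $A$ stands for either of the tensors $\Rm$ and $\Rco$. The letters $c$ and $C$ denote universal constants. In particular they do not depend on $\alpha\in(0,\frac14]$ or on $\Lambda$.

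\subsection{An integral inequality}

Both choices of $A$ satisfy
\begin{equation}\label{eq:evol}
(\partial_t-\Delta)|A|^2\leq-2|\nabla A|^2+2c\,|\Rm||A|^2 .
\end{equation}
For $A=\Rm$ this is \eqref{eq:evolRm}. For $A=\Rco$, substituting $\Rc=\Rco+\frac14Rg$ in \eqref{eq:evolRc} gives
\[
(\partial_t-\Delta)\Rco=2\mathcal R(\Rco)-2\Rc\cdot\Rco+\tfrac12R\,\Rco-\tfrac12|\Rco|^2g .
\]
The right hand side has norm at most $C|\Rm||\Rco|$. Since also $|\partial_tg|\leq C|\Rm|$, we obtain \eqref{eq:evol}.

\begin{lem}\label{lem:key}
Let $\tau\in(0,T]$ and $k>0$, and suppose that $|A|\leq k$ on $M$ at time $\tau$. Then
\begin{equation}\label{eq:key}
\|A(\tau)\|_{L^2}^2\leq\frac32\|A(0)\|_{L^2}^2+C\int_0^\tau\!\!\int_M|\Rm|\,|A|\min\{|A|,k\}\,dV_t\,dt .
\end{equation}
\end{lem}

\begin{proof}
The function $u:=(k^2+|A|^2)^{1/2}$ is smooth and satisfies $|\nabla u|\leq|\nabla A|$. By \eqref{eq:evol},
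\[
2u\,(\partial_t-\Delta)u=(\partial_t-\Delta)|A|^2+2|\nabla u|^2\leq2c\,|\Rm||A|^2 .
\]
Moreover $\partial_t\,dV=-R\,dV$ and $0\leq u-k=\frac{|A|^2}{u+k}\leq\frac{|A|^2}{u}$. Hence
\[
\frac{d}{dt}\int_M(u-k)\,dV=\int_M\big((\partial_t-\Delta)u-R\,(u-k)\big)\,dV\leq C\int_M\frac{|\Rm||A|^2}{u}\,dV .
\]
At time $0$ we have $u-k\leq\frac{|A|^2}{2k}$. At time $\tau$ we have $u\leq2k$, so $u-k\geq\frac{|A|^2}{3k}$. We integrate over $[0,\tau]$, multiply by $3k$, and use $k|A|/u\leq\min\{|A|,k\}$.
\end{proof}

The same kind of function, with a parameter tending to zero, serves in \cite{CM} to avoid division by zero when the curvature bound is integrable in time. Here $k$ is large, and what matters is the linear growth of $u$. The idea of exploiting $L^1$-control under a bound $|\Rm|\leq C/t$ also appears, in the form of heat kernel estimates, in \cite{BCW}.

\subsection{Curvature estimates}

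From now on we assume the hypotheses of Theorem \ref{th:est}, with $\alpha\leq\frac14$ still to be chosen.

\begin{proof}[Proof of \eqref{eq:Rm}]
Let $N:=\max_{[0,T]}\|\Rm(t)\|_{L^2}$ and $\tau\in(0,T]$. Lemma \ref{lem:key} with $A=\Rm$ and $k=\alpha/\tau$ gives
\[
\|\Rm(\tau)\|_{L^2}^2\leq\tfrac32\|\Rm(0)\|_{L^2}^2+C\,\frac\alpha\tau\int_0^\tau\|\Rm(t)\|_{L^2}^2\,dt\leq\tfrac32\|\Rm(0)\|_{L^2}^2+C\alpha N^2 .
\]
We require $C\alpha\leq\frac12$. Taking the supremum over $\tau$ yields $N^2\leq3\|\Rm(0)\|_{L^2}^2$.
\end{proof}

The volume bound in \eqref{eq:good} was not used here. It enters only through the following pointwise estimate. For $t\in(0,T]$, the rescaled flow $s\mapsto t^{-1}g(ts)$, $s\in[\frac12,1]$, satisfies the assumptions of the mean value inequality (Theorem \ref{th:mean}), and by \eqref{eq:evol} we may take $w=|A|^2$ there. Scaling back, we get
\begin{equation}\label{eq:mean}
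|A|^2(x,t)\leq Ct^{-3}\int_{t/2}^t\int_{B_t(x,\sqrt t)}|A|^2\,dV_s\,ds\qquad\forall x\in M,\ t\in(0,T].
\end{equation}

\begin{proof}[Proof of \eqref{eq:Rco}]
Now let $A=\Rco$ and $N:=\max_{[0,T]}\|A(t)\|_{L^2}$. We may assume $N>0$. By \eqref{eq:mean}, Lemma \ref{lem:key} applies at any $\tau\in(0,T]$ with $k=CN/\tau$. By \eqref{eq:good} and \eqref{eq:Rm},
\[
\|\Rm(t)\|_{L^4}\leq\|\Rm(t)\|_{L^\infty}^{\frac12}\|\Rm(t)\|_{L^2}^{\frac12}\leq(2\alpha\Lambda/t)^{\frac12}.
\]
Using $\min\{|A|,k\}\leq k^{1/2}|A|^{1/2}$ and H\"older's inequality, we find
\[
\int_M|\Rm||A|\min\{|A|,k\}\,dV_t\leq k^{\frac12}\|\Rm(t)\|_{L^4}N^{\frac32}\leq C(\alpha\Lambda)^{\frac12}(t\tau)^{-\frac12}N^2 .
\]
Since $\int_0^\tau(t\tau)^{-1/2}dt=2$, inequality \eqref{eq:key} gives
\[
N^2\leq\tfrac32\|A(0)\|_{L^2}^2+C(\alpha\Lambda)^{\frac12}N^2 .
\]
We require $C(\alpha\Lambda)^{1/2}\leq\frac12$ and conclude as before. This completes the choice of $\alpha(\Lambda)$.
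\end{proof}

\subsection{Distance and volume estimates}

The next two elementary facts hold for any smooth family of metrics $g(t)$ on a closed manifold $M$, with $t$ in a compact interval.

\begin{lem}\label{lem:geod}
Let $x\neq y$, and let $\gamma:[0,L]\to M$ be a unit speed minimizing geodesic of $g(t)$ from $x$ to $y$.
\begin{enumerate}
\item The function $s\mapsto d_s(x,y)$ is Lipschitz. If it is differentiable at the interior time $t$, then
\[
\Big|\frac{d}{dt}d_t(x,y)\Big|\leq\frac12\int_\gamma|\partial_tg|\,d\sigma .
\]
\item For every finite Borel measure $\mu$ on $M$ and every $r>0$,
\[
\int_0^L\mu\big(B_t(\gamma(\sigma),r)\big)\,d\sigma\leq2r\,\mu(M).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Lipschitz property holds because $\partial_tg$ is bounded. The function $s\mapsto\operatorname{Length}_{g(s)}(\gamma)-d_s(x,y)$ is nonnegative and vanishes at $s=t$, so its derivative vanishes there. Thus $\frac{d}{dt}d_t(x,y)=\frac12\int_\gamma\partial_tg(\dot\gamma,\dot\gamma)\,d\sigma$.

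(2) Since $\gamma$ is minimizing, for each $z\in M$ the set $\{\sigma: d_t(\gamma(\sigma),z)<r\}$ has diameter at most $2r$. The claim follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dist} and \eqref{eq:volchange}]
Let $x\neq y$ and $t\in(0,T)$, and let $\gamma$ be as in Lemma \ref{lem:geod}. The measure $\mu(E):=\int_{t/2}^t\int_E|\Rm|^2\,dV_s\,ds$ has total mass at most $2\Lambda^2t$, by \eqref{eq:Rm}. So \eqref{eq:mean} and Lemma \ref{lem:geod}(2) with $r=\sqrt t$ give
\[
\int_\gamma|\Rm|^2\,d\sigma\leq C\Lambda^2t^{-\frac32}.
\]
By Lemma \ref{lem:geod}(1) and the Cauchy--Schwarz inequality, for almost every $t$,
\[
\Big|\frac{d}{dt}d_t(x,y)\Big|\leq C\Lambda t^{-\frac34}\,d_t(x,y)^{\frac12}.
\]
Dividing by $d_t(x,y)^{1/2}$ and integrating gives \eqref{eq:dist}. In the same way, \eqref{eq:volchange} follows from
\[
\Big|\frac{d}{dt}\Vol_t(U)\Big|\leq\int_U|R|\,dV_t\leq C\Lambda\Vol_t(U)^{\frac12}.\qedhere
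\]
\end{proof}

\section{Proof of Theorem \ref{th:flat} and Theorem \ref{th:einstein}}\label{sec:main}

For Theorem \ref{th:einstein} we take $\delta$ to be the constant $\delta_0$ of the gap lemma (Theorem \ref{th:gap}). Let $(M_i,g_i)$ be a sequence as in either theorem. In both cases $\|\Rm_{g_i}\|_{L^2}\leq\Lambda$ for some $\Lambda>0$, and $\|\Rco_{g_i}\|_{L^2}\to0$. Let $\alpha=\alpha(\Lambda)$, and let $g_i(t)$ be the Ricci flow starting at $g_i$. We begin with an existence result.

\begin{theorem}\label{th:exist}
There is $T\in(0,1]$ such that every flow $g_i(t)$ exists on $[0,T]$ and satisfies \eqref{eq:good}.
\end{theorem}

\begin{proof}
Let $T_i$ be the supremum of all $T\leq1$ such that $g_i(t)$ exists on $[0,T]$ and satisfies \eqref{eq:good}. Since $M_i$ is closed and $\omega_4=\pi^2/2>1$, we have $T_i>0$. The curvature stays bounded as $t\uparrow T_i$, so the flow extends beyond $T_i$, and \eqref{eq:good} holds on $(0,T_i]$. If $T_i<1$, then by continuity and compactness one of the two inequalities in \eqref{eq:good} is an equality at some point $(x_i,T_i)$.

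Suppose that $T_i\to0$ along a subsequence, and set
\[
\bar g_i(t):=T_i^{-1}g_i(T_it),\qquad t\in[0,1].
\]
Condition \eqref{eq:good} and the $L^2$-norms of $\Rm$ and $\Rco$ are invariant under this rescaling, so Theorem \ref{th:est} applies to $\bar g_i$. By Theorem \ref{th:compact}, a subsequence of $(M_i,\bar g_i(1),x_i)$ converges smoothly to a complete pointed manifold $(X,h,p)$, and
\begin{equation}\label{eq:equality}
|\Rm_h|(p)=\alpha\qquad\text{or}\qquad\Vol_h(B_h(p,1))=1 .
\end{equation}
By \eqref{eq:Rm} and \eqref{eq:Rco} we have $\|\Rm_h\|_{L^2}\leq2\Lambda$ and $\Rco_h=0$. In the situation of Theorem \ref{th:flat}, \eqref{eq:Rm} even gives $\Rm_h=0$.

Next we estimate the volume growth of $h$. Fix $r>0$. For large $i$ we have $r\leq T_i^{-1/2}$, so by \eqref{eq:vol} the set $U_i:=B_{\bar g_i(0)}(x_i,r)$ has $\bar g_i(0)$-volume at least $\delta\omega_4r^4$. By \eqref{eq:dist}, $U_i$ lies in the $\bar g_i(1)$-ball of radius $(\sqrt r+C\Lambda)^2$ about $x_i$. Applying \eqref{eq:volchange} to $U_i$ and letting $i\to\infty$, we obtain
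\[
\Vol_h\Big(B_h\big(p,(\sqrt r+C\Lambda)^2\big)\Big)^{\frac12}\geq(\delta\omega_4)^{\frac12}r^2-C\Lambda\qquad\forall r>0.
\]
Consequently
\begin{equation}\label{eq:avr}
\liminf_{r\to\infty}\frac{\Vol_h(B_h(p,r))}{\omega_4r^4}\geq\delta .
\end{equation}

We claim that $(X,h)$ is isometric to $\mathbb R^4$.

In the situation of Theorem \ref{th:flat}, $X$ is a complete flat manifold $\mathbb R^4/\Gamma$. A nontrivial element of $\Gamma$ has no fixed point, so it is a screw motion translating along a line. The quotient of $\mathbb R^4$ by this motion has volume growth $O(r^3)$ and covers $X$, contrary to \eqref{eq:avr}. Hence $\Gamma$ is trivial.

In the situation of Theorem \ref{th:einstein}, the scalar curvature of $h$ is constant by Schur's lemma. It lies in $L^2$ and the volume is infinite, so $h$ is Ricci-flat. The claim now follows from \eqref{eq:avr} and Theorem \ref{th:gap}.

Since $\alpha>0$ and $\omega_4>1$, the claim contradicts \eqref{eq:equality}. Therefore $T:=\inf_iT_i>0$.
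\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flat} and Theorem \ref{th:einstein}]
By Theorem \ref{th:exist}, Theorem \ref{th:est} applies to every $g_i(t)$ on $[0,T]$. From \eqref{eq:diam} and \eqref{eq:dist} we get $\diam_{g_i(t)}(M_i)\leq(\sqrt D+C\Lambda)^2$ and
\begin{equation}\label{eq:GH}
d_{GH}\big((M_i,g_i),(M_i,g_i(t))\big)\leq\sup_{M_i\times M_i}|d_{g_i}-d_{g_i(t)}|\leq C(D,\Lambda)\,t^{\frac14}
\end{equation}
for all $i$ and all $t\in(0,T]$. By Theorem \ref{th:compact}, after passing to a subsequence, the flows converge smoothly on $(0,T]$ to a Ricci flow $g(t)$ on a closed $4$-manifold $M$.

By \eqref{eq:Rco} and Schur's lemma, $\Rc_{g(t)}=\lambda(t)g(t)$ with $\lambda(t)\in\mathbb R$. So the metrics $g(t)$ are constant multiples of each other, and $\Rc_{g(t)}$ does not depend on $t$. It follows that
\[
g_\infty:=g(t)+2t\,\Rc_{g(t)}=(1+2t\lambda(t))\,g(t)
\]
does not depend on $t$ either. Since $|\lambda(t)|\leq|\Rm_{g(t)}|\leq\frac1{4t}$, the factor $1+2t\lambda(t)$ is positive. Thus $g_\infty$ is a smooth Einstein metric, and $g(t)\to g_\infty$ smoothly as $t\downarrow0$. In the situation of Theorem \ref{th:flat}, each $g(t)$ is flat by \eqref{eq:Rm}, and so is $g_\infty$.

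Finally, for each fixed $t\in(0,T]$, \eqref{eq:GH} and the triangle inequality give
\[
\limsup_{i\to\infty}d_{GH}\big((M_i,g_i),(M,g_\infty)\big)\leq C(D,\Lambda)\,t^{\frac14}+d_{GH}\big((M,g(t)),(M,g_\infty)\big).
\]
The right hand side tends to zero as $t\downarrow0$.
\end{proof}

\begin{rem}
Any $\delta>\frac12$ is admissible in Theorem \ref{th:einstein}. Indeed, $(X,h)$ above is Ricci-flat, with euclidean volume growth and curvature in $L^2$. By \cite[Theorem 1.5]{BKN} it is asymptotic to $\mathbb R^4/\Gamma$ for a finite group $\Gamma$, so the limit in \eqref{eq:avr} equals $1/|\Gamma|$. If $\delta>\frac12$, then $\Gamma$ is trivial, and $X=\mathbb R^4$ by the equality case of the Bishop--Gromov theorem.
\end{rem}

\section{Distance control under the \texorpdfstring{$L^2$}{L2}-flow}\label{sec:L2}

Lemma \ref{lem:geod} also gives a short proof of \cite[Theorem 1.3]{Z}. The radius $t^{7/24}$ used below is the one chosen there.

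\begin{theorem}\label{th:L2}
Let $(M^4,g(t))_{t\in[0,1]}$ solve $\partial_tg=-\grad\mathcal F$ on a closed manifold, with $\mathcal F(g(0))\leq\Lambda$. Suppose that for all $t\in(0,1]$
\[
|\Rm_{g(t)}|\leq Kt^{-\frac12},\qquad\inj_{g(t)}(M)\geq\iota t^{\frac14},\qquad\diam_{g(t)}(M)\leq2(1+D).
\]
Then there is $C=C(K,\iota,D)$ such that for all $x,y\in M$ and $0\leq t_1<t_2\leq1$
\[
|d_{t_2}(x,y)-d_{t_1}(x,y)|\leq C\Lambda^{\frac12}\big(t_2^{\frac18}-t_1^{\frac18}\big)^{\frac12}+C\big(t_2^{\frac1{24}}-t_1^{\frac1{24}}\big).
\]
\end{theorem}

\begin{proof}
Here $C$ may depend on $K$, $\iota$ and $D$. The tensor $h:=\partial_tg$ is a sum of contractions of $\nabla^2\Rm$ and $\Rm\otimes\Rm$. Under the assumed curvature bound, the derivative estimates \cite[Lemma 2.11]{Streets} state that $|\nabla^m\Rm|\leq C(m,K)t^{-(2+m)/4}$. Hence $|\nabla h|\leq Ct^{-5/4}$.

Let $r:=\frac\iota2t^{7/24}$. This is at most half the injectivity radius, so every ball of radius $r$ has volume at least $C^{-1}r^4$ by \cite[Proposition 14]{Croke}. Comparing $|h|(z)$ with its average over $B_t(z,r)$, we find
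\[
|h|(z)\leq Cr^{-2}\Big(\int_{B_t(z,r)}|h|^2\,dV_t\Big)^{\frac12}+Crt^{-\frac54}.
\]
We integrate this along a minimizing geodesic from $x$ to $y$, whose length is at most $2(1+D)$. The Cauchy--Schwarz inequality and Lemma \ref{lem:geod} with $d\mu=|h|^2dV_t$ give, for almost every $t$,
\[
\Big|\frac{d}{dt}d_t(x,y)\Big|\leq Cr^{-\frac32}\|h\|_{L^2}+Crt^{-\frac54}\leq Ct^{-\frac7{16}}\|h\|_{L^2}+Ct^{-\frac{23}{24}}.
\]
Since $\int_0^1\|h\|_{L^2}^2\,dt=\mathcal F(g(0))-\mathcal F(g(1))\leq\Lambda$, integrating over $[t_1,t_2]$ and using the Cauchy--Schwarz inequality once more proves the theorem.
\end{proof}

\appendix

\section{Auxiliary results}\label{app:aux}

We state the results quoted in the proofs of Theorems \ref{th:flat}--\ref{th:est}.

\begin{theorem}[\cite{H82}]
Each smooth metric on a closed manifold is the initial value of a unique Ricci flow, and this flow can be continued as long as its curvature remains bounded. Along the flow $\partial_t\,dV=-R\,dV$, and
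\begin{gather}
\label{eq:evolRm}(\partial_t-\Delta)|\Rm|^2\leq-2|\nabla\Rm|^2+C(n)|\Rm|^3,\\
\label{eq:evolRc}(\partial_t-\Delta)\Rc=2\mathcal R(\Rc)-2\Rc\cdot\Rc,\qquad(\partial_t-\Delta)R=2|\Rc|^2 .
\end{gather}
\end{theorem}

\begin{theorem}[Mean value inequality]\label{th:mean}
Let $(M^4,g(s))_{s\in[1/2,1]}$ be a Ricci flow on a closed manifold with $|\Rm|\leq1$, and let $x\in M$ satisfy $\Vol_{g(1)}(B_{g(1)}(x,1))\geq1$. If $w\geq0$ is smooth and $\partial_sw\leq\Delta w+Kw$ for a constant $K\geq0$, then
\[
w(x,1)\leq C(K)\int_{1/2}^1\int_{B_{g(1)}(x,1)}w\,dV_s\,ds .
\]
\end{theorem}

This is Moser's local estimate for subsolutions, in the form \cite[Theorem 25.2]{Chow}, with reference metric $g(1)$ and radius $\frac14$. The metrics $g(s)$ are uniformly equivalent to $g(1)$, and the volume of $B_{g(1)}(x,\frac14)$ is bounded below by the Bishop--Gromov theorem.

\begin{theorem}[Compactness]\label{th:compact}
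Let $(M_i^4,g_i(t),x_i)_{t\in(0,T]}$ be pointed Ricci flows on closed manifolds with $|\Rm|\leq1/t$ and $\Vol_{g_i(T)}(B_{g_i(T)}(x_i,\sqrt T))\geq T^2$. Then a subsequence converges smoothly, in the pointed sense, to a complete Ricci flow on a $4$-manifold $M$ for $t\in(0,T]$. If the diameters at time $T$ are bounded, then $M$ is closed and the convergence is realized by diffeomorphisms $M\to M_i$.
\end{theorem}

This is Hamilton's compactness theorem \cite{H95}. The injectivity radius bound at $x_i$ is supplied by \cite[Theorem 4.7]{CGT}, and the derivative estimates of \cite{Shi} hold up to the final time $T$.

\begin{theorem}[{\cite[Gap Lemma 3.1]{Anderson}}]\label{th:gap}
There is $\delta_0\in(0,1)$ such that every complete Ricci-flat $4$-manifold with
\[
\lim_{r\to\infty}\frac{\Vol(B(p,r))}{\omega_4r^4}\geq\delta_0
\]
is isometric to $\mathbb R^4$.
\end{theorem}

By the Bishop--Gromov theorem this limit exists, and it bounds the volume ratio of every ball from below.

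\section{Notation}

\begin{itemize}
\item Closed manifolds are smooth, compact, connected and without boundary.
\item $\Rm$, $\Rc$ and $R$ are the Riemann, Ricci and scalar curvature, and $\Rco=\Rc-\frac14Rg$. The norm $|\cdot|$ is the usual tensor norm.
\item $\mathcal R$ is the natural action of $\Rm$ on symmetric $2$-tensors, with the sign for which $\mathcal R(g)=\Rc$. We write $(a\cdot b)_{ij}=g^{kl}a_{ik}b_{lj}$.
\item For a family $g(t)$, the symbols $d_t$, $B_t$, $\Vol_t$ and $dV_t$ refer to the metric $g(t)$, and so does $\|A(t)\|_{L^p}$.
\item $d\sigma$ is arc length, $d_{GH}$ is the Gromov--Hausdorff distance, and $\omega_4=\pi^2/2$ is the volume of the unit ball in $\mathbb R^4$.
\end{itemize}

\end{document}
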